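\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\def\F{{\mathcal F}}
\def\P{{\mathcal P}}
\def\I{{\mathcal I}}
\def\hol{\mathfrak{hol}^{*}}
\def\Hol{\mathsf{Hol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Infinite dimensional holonomy of projectively flat Finsler
  manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Muzsnay and Nagy showed that several families of projectively flat
  Finsler manifolds of non-zero constant flag curvature, among them the
  Randers and the Bryant--Shen manifolds, have infinite dimensional
  holonomy group. Later they extended this to all non-Riemannian
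  manifolds of this type. We give a short proof which differentiates the
  curvature only once and treats all the families together. On surfaces
  it does not need projective flatness: it suffices that the mean Berwald
  curvature is non-zero somewhere.
\end{abstract}

\section{Introduction}

In \cite{MN} Z.~Muzsnay and P.~T.~Nagy proved that a projectively flat
Finsler surface of non-zero constant flag curvature has infinite
dimensional holonomy group if its norm and its projective factor satisfy
one of three conditions at some point (Theorem~\ref{main} below). They
deduced the same conclusion for Randers and Bryant--Shen manifolds of any
dimension. Their proof computes second covariant derivatives of the
curvature vector field and verifies, separately for each condition, that
four vector fields on the indicatrix are linearly independent. Lie's
theorem on group actions in dimension one then applies.

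The simplest earlier proof known to us is in their subsequent paper
\cite{MNchar}, which covers every non-Riemannian locally projectively flat
manifold of non-zero constant curvature. It also rests on second
covariant derivatives, on a differential identity for the projective
factor and on Lie's theorem. The three cases are replaced by an
independence lemma and by the solution of an overdetermined system with
nine unknown constants. For special metrics even the closure of the
holonomy group has since been determined, cf.~\cite{MNmax},
\cite{HMranders}, \cite{MM}.

Our aim is to show that first derivatives are enough. From \cite{MN} we
keep the general frame, namely the infinitesimal holonomy algebra and the
passage to totally geodesic surfaces. The formula for the first
derivatives is also due to Muzsnay and Nagy \cite{MNsurf}. The new step
is Proposition~\ref{key}, whose idea is the following. Suppose that the
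infinitesimal holonomy algebra at a point of a surface is finite
dimensional.
\begin{enumerate}
\item The curvature vector field moves a point $y(t)$ around the
  indicatrix with constant areal velocity.
\item Its first covariant derivatives produce a multiple $\rho(t)y(t)$
  which is a harmonic oscillation, and so has constant areal velocity
  too.
\item Therefore $\rho$ is constant. If $\rho=0$, the mean Berwald
  curvature vanishes at the point. If $\rho\neq0$, the indicatrix is an
  ellipse centred at the origin.
\end{enumerate}
The case $\rho\ne0$ cannot occur at all points of an open set, because
Riemannian metrics have no mean Berwald curvature. Since the holonomy
groups at different points are conjugate, this proves the theorem.

Apart from textbook formulas we quote only one result, the general
Theorem~\ref{tangent}, on which \cite{MN} and \cite{MNchar} rely in the
same way. Everything else is proved below.

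\section{Preliminaries}

All manifolds are smooth, connected and of dimension at least $2$. We
write $(x^i,y^i)$ for induced coordinates on $\hat TM=TM\setminus\{0\}$
and put $\partial_j=\partial/\partial y^j$. Lower indices on the functions
$E$, $G^i$, $\P$ and $\sigma$ introduced below denote derivatives in $y$,
for instance $G^i_{jk}=\partial_j\partial_kG^i$. For the basic formulas we
refer to \cite{ChSh}.

\subsubsection*{Finsler manifold, horizontal lift, curvature}

Let $(M,\F)$ be a Finsler manifold, not necessarily reversible, with
energy $E=\frac12\F^2$ and geodesic equation $\ddot x^i+2G^i(x,\dot x)=0$.
The \emph{horizontal lift} of a vector field
$X=X^k\frac{\partial}{\partial x^k}$ is $X^h=X^kh_k$, where
\[
  h_k=\frac{\partial}{\partial x^k}-G^m_k\,\partial_m .
\]
One has $h_kE=0$. The \emph{curvature vector fields} are the vertical
fields $R(X,Y)=[X^h,Y^h]-[X,Y]^h$, and the \emph{Berwald covariant
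derivative} of a vertical field $\eta$ is $\nabla_X\eta=[X^h,\eta]$. The
flag curvature equals the constant $\lambda$ exactly when
\begin{equation}\label{curv}
  [h_j,h_k]=\lambda\,(E_j\,\partial_k-E_k\,\partial_j).
\end{equation}
In a given chart we put
\[
  \sigma=G^m_m .
\]
This function is positively $1$-homogeneous in $y$. Its Hessian
$\sigma_{jk}$ is, up to a constant factor, the \emph{mean Berwald
curvature}. If $\F$ is Riemannian on an open set, then the $G^i$ are
quadratic in $y$ there, and $\sigma$ is linear in $y$.

A chart is \emph{projective} if the geodesics are straight lines in it.
Then $G^i=\P y^i$ with a positively $1$-homogeneous function $\P(x,y)$,
the \emph{projective factor}. The manifold is \emph{locally projectively
flat} if projective charts cover it. In a projective chart of a surface,
Euler's identity gives
\begin{equation}\label{trace}
  \sigma=\P_my^m+2\P=3\P .
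\end{equation}

\subsubsection*{Holonomy group, infinitesimal holonomy algebra}

Horizontal lifts of curves define the parallel translations, which are
diffeomorphisms between the indicatrices $\I_xM=\{y\in T_xM:\F(y)=1\}$.
The translations along loops at $x$ form the \emph{holonomy group}
$\Hol_x(M)$. A vector field on $\I_xM$ is \emph{tangent} to this group if
it is the initial velocity of a $C^1$ family of elements of the group
starting at the identity. As in \cite{MN}, the group is called
\emph{infinite dimensional} if there is an infinite dimensional Lie
algebra of vector fields tangent to it. This property does not depend on
$x$, since parallel translation along a path conjugates the groups at its
endpoints.

Let $\hol(M)$ be the smallest Lie algebra which contains the curvature
vector fields and is stable under every $\nabla_X$. The restrictions of
its elements to $\I_xM$ form the \emph{infinitesimal holonomy algebra}
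$\hol_x(M)$. The operations involved are local, so vector fields defined
only near $x$ may be used to produce elements of $\hol_x(M)$.

\begin{theorem}[\cite{MNtan}; see also \cite{HMtan}]\label{tangent}
  On any Finsler manifold, every element of $\hol_x(M)$ is tangent to
  $\Hol_x(M)$.
\end{theorem}

Consequently, \emph{if $\dim\hol_x(M)=\infty$ at one point, then the
holonomy group is infinite dimensional at every point.}

\section{Holonomy of Finsler surfaces of constant curvature}

In this section $(M,\F)$ is a Finsler surface of constant flag curvature
$\lambda\neq0$. We fix a chart and consider the curvature vector field
\[
  \xi=\lambda^{-1}[h_1,h_2]=E_1\,\partial_2-E_2\,\partial_1 .
\]
We begin with two known facts. The first is Remark~5.3 of \cite{MNsurf}.

\begin{lemma}\label{derivative}
  $[h_k,\xi]=\sigma_k\,\xi$ for $k=1,2$.
\end{lemma}

\begin{proof}
  We have $[h_k,\partial_j]=G^m_{kj}\partial_m$. Applying this to $E$ and
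  using $h_kE=0$, we get $h_kE_j=G^m_{kj}E_m$. Hence
  \[
    [h_k,\xi]=G^m_{k1}(E_m\partial_2-E_2\partial_m)
    +G^m_{k2}(E_1\partial_m-E_m\partial_1)
    =(G^1_{k1}+G^2_{k2})\,\xi. \qedhere
  \]
\end{proof}

The second is the standard description of the finite dimensional Lie
algebras of vector fields on a circle which contain the rotations.

\begin{lemma}\label{circle}
  Let $A$ be a finite dimensional space of smooth $T$-periodic real
  functions which contains $1$ and is closed under
  $[f,g]=f\dot g-g\dot f$. Then
  $A\subset\operatorname{span}\{1,\cos\mu t,\sin\mu t\}$ for some $\mu>0$.
\end{lemma}

\begin{proof}
  The operator $\frac{d}{dt}=[1,\cdot\,]$ preserves $A\otimes\mathbb C$
  and is skew-Hermitian for $\int_0^Tf\bar g\,dt$. So $A\otimes\mathbb C$
  is spanned by the exponentials $e^{i\nu t}$ it contains. Their
  frequencies form a finite set $\Lambda=-\Lambda\subset\mathbb R$, and we
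  may assume $\mu:=\max\Lambda>0$. If $\nu\in\Lambda$ and $0<\nu<\mu$,
  then $[e^{i\nu t},e^{i\mu t}]=i(\mu-\nu)e^{i(\mu+\nu)t}$ contradicts the
  maximality of $\mu$. Thus $\Lambda=\{0,\pm\mu\}$.
\end{proof}

\begin{proposition}\label{key}
  If $\hol_x(M)$ is finite dimensional, then $\sigma(x,\cdot)$ is linear
  or $\F(x,\cdot)$ is a Euclidean norm.
\end{proposition}

\begin{proof}
  Let $y(t)$ be an integral curve of $\xi$ on $\I_xM$. Then
  $\dot y=(-E_2,E_1)$, so
  \begin{equation}\label{area}
    \det(y,\dot y)=y^1E_1+y^2E_2=2E=1 .
  \end{equation}
  In particular $\xi$ has no zeros, and $y(t)$ runs periodically through
  the whole indicatrix. We regard functions on $\I_xM$ as periodic
  functions of $t$. The space $A=\{f: f\xi\in\hol_x(M)\}$ satisfies the
  assumptions of Lemma~\ref{circle}, and it contains $\sigma_1,\sigma_2$
  by Lemma~\ref{derivative}. Hence the plane curve
  $w=(\dot\sigma_2,-\dot\sigma_1)$ has the form
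  \begin{equation}\label{osc}
    w(t)=a\cos\mu t+b\sin\mu t,\qquad a,b\in\mathbb R^2 .
  \end{equation}
  Euler's identity $y^k\sigma_{kj}=0$ gives
  $y^1\dot\sigma_1+y^2\dot\sigma_2=0$. This means that $w=\rho\,y$ with a
  smooth function $\rho(t)$. By (\ref{area}) and (\ref{osc}),
  \[
    \rho^2=\det(w,\dot w)=\mu\det(a,b),
  \]
  so $\rho$ is constant.

  If $\rho=0$, then the $0$-homogeneous functions $\sigma_1,\sigma_2$ are
  constant, and $\sigma(x,\cdot)$ is linear. If $\rho\neq0$, then $a,b$
  are independent and the indicatrix $y=w/\rho$ is an ellipse centred at
  the origin.
\end{proof}

\begin{theorem}\label{surface}
  Let $(M,\F)$ be a Finsler surface of non-zero constant flag curvature.
  Suppose that $\sigma(x_0,\cdot)$ is not linear, that is, the mean
  Berwald curvature does not vanish identically at $x_0$. Then
  $\dim\hol_x(M)=\infty$ at points $x$ arbitrarily close to $x_0$, and
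  $\Hol_{x_0}(M)$ is infinite dimensional.
\end{theorem}

\begin{proof}
  By the continuity of $\sigma_{jk}$, the function $\sigma(x,\cdot)$ is
  non-linear for all $x$ in any sufficiently small open neighbourhood $U$
  of $x_0$. If $\hol_x(M)$ were finite dimensional for all $x\in U$, then
  $\F$ would be Riemannian on $U$ by Proposition~\ref{key}. But then
  $\sigma$ would be linear in $y$ on $U$, a contradiction. The assertion
  on the group follows from Theorem~\ref{tangent}.
\end{proof}

Theorem~3.3 of \cite{MN} is a special case. In its statement a positively
$1$-homogeneous function on a plane is called \emph{strongly convex} if
the set where it equals $1$ is a closed curve around the origin with
nowhere vanishing curvature.

\begin{theorem}[Muzsnay--Nagy]\label{main}
  Let $(M,\F)$ be a locally projectively flat Finsler surface of non-zero
  constant flag curvature and let $x_0\in M$. Each of the following
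  conditions, taken in a projective chart around $x_0$, implies that
  $\Hol_{x_0}(M)$ is infinite dimensional:
  \begin{enumerate}
  \item[\emph{(A)}] $\F(x_0,\cdot)$ is a Euclidean norm and
    $\P(x_0,\cdot)$ is strongly convex;
  \item[\emph{(B)}] $\F(x_0,\cdot)$ is strongly convex and absolutely
    homogeneous, and $\P(x_0,\cdot)=c\,\F(x_0,\cdot)$ with a constant
    $c\neq0$;
  \item[\emph{(C)}] $\F(x_0,y)=|y|\pm\langle a,y\rangle$ and
    $\P(x_0,y)=\frac12(\pm|y|-\langle a,y\rangle)$ with a constant
    vector~$a$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Under each condition $\P(x_0,y)+\P(x_0,-y)\neq0$ for $y\neq0$. So
  $\sigma(x_0,\cdot)=3\P(x_0,\cdot)$ is not linear, and
  Theorem~\ref{surface} applies.
\end{proof}

\begin{remark}
  The hypothesis on $\sigma$ in Theorem~\ref{surface} cannot be replaced
  by the assumption that $\F$ is non-Riemannian. If $\sigma$ is linear at
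  every point, Lemma~\ref{derivative} shows that
  $\hol_x(M)=\mathbb R\,\xi$ for all $x$. This was observed in
  \cite[Section~5]{MNsurf}, where non-Riemannian examples are given.
\end{remark}

\section{Holonomy of projective Finsler manifolds of any dimension}

It remains to pass from a surface to a manifold containing it. This
reduction follows \cite[Section~4]{MN}.

\subsubsection*{Totally geodesic surfaces}

\begin{lemma}\label{restrict}
  Let $N$ be a totally geodesic surface in a Finsler manifold $(M,\F)$,
  with the induced metric. Then $\dim\hol_x(N)\le\dim\hol_x(M)$ for all
  $x\in N$.
\end{lemma}

\begin{proof}
  Choose coordinates near $x$ in which $N$ is given by $x^s=0$ for $s>2$.
  The geodesics of $M$ tangent to $N$ stay in $N$. They are geodesics of
  $N$, being critical for the energy. So along $\hat TN$ we have $G^s=0$
  for $s>2$, and $G^1,G^2$ are the geodesic coefficients of $N$.
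  Differentiating in $y^1,y^2$, we see that $h_1,h_2$ are tangent to
  $\hat TN$ and restrict to the corresponding lifts for $N$.

  Every element of $\hol(N)$ is built from horizontal lifts of vector
  fields on $N$ by brackets and linear combinations. Extend these vector
  fields to $M$ near $x$. Brackets commute with restriction to a
  submanifold to which the fields are tangent, so the same expression
  defines an element of $\hol_x(M)$ which agrees with the given one on
  $\I_xN$.
\end{proof}

Together with Theorems \ref{surface} and \ref{tangent}, the lemma gives
the following statement, which contains Corollary~4.3 of \cite{MN}.

\begin{corollary}\label{sub}
  A Finsler manifold has infinite dimensional holonomy group whenever one
  of its totally geodesic surfaces satisfies the hypotheses of
  Theorem~\ref{surface}, in particular those of Theorem~\ref{main}.
\end{corollary}

In a projective chart every affine plane is totally geodesic. This leads
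to the infinite dimensionality theorem of \cite{MNchar}.

\begin{theorem}[Muzsnay--Nagy]\label{general}
  Every non-Riemannian locally projectively flat Finsler manifold of
  constant flag curvature $\lambda\ne0$ has infinite dimensional holonomy
  group.
\end{theorem}

\begin{proof}
  Take a projective chart on which $\F$ is not Riemannian. If $\P$ were
  linear in $y$ throughout the chart, then the coefficients of
  $[h_j,h_k]$ would be linear in $y$. By (\ref{curv}) so would be the
  $E_j$, and $\F$ would be Riemannian there. Hence
  $\P_{jk}(x_0,y)v^jv^k\neq0$ for some $x_0$, $y$, $v$. The vectors $y,v$
  are independent, since $\P_{jk}y^k=0$.

  Let $N$ be a small disc around $x_0$ in the affine plane through $x_0$
  spanned by $y$ and $v$. After an affine change of coordinates it lies
  in the $(x^1,x^2)$-plane. It is totally geodesic, and its projective
  factor is the restriction of $\P$, which is not linear at $x_0$. As in
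  the proof of Lemma~\ref{restrict}, equation (\ref{curv}) for
  $[h_1,h_2]$ restricts to $\hat TN$, so $N$ has constant curvature
  $\lambda$. In view of (\ref{trace}), Corollary~\ref{sub} applies.
\end{proof}

Finally we read off Theorems 4.4 and 4.5 of \cite{MN}. As there, a Randers
manifold is understood to be non-Riemannian.

\begin{corollary}
  Let $(M,\F)$ be locally projectively flat of non-zero constant flag
  curvature. Its holonomy group is infinite dimensional if $\F$ is a
  Randers metric, or if the restrictions of $\F$ and $\P$ to a $2$-plane
  in some tangent space satisfy condition \emph{(A)} or \emph{(B)} of
  Theorem~\ref{main}.
\end{corollary}

\begin{proof}
  Under (A) or (B) the projective factor is not linear, so the
  $G^i=\P y^i$ are not all quadratic in $y$. Thus $\F$ is non-Riemannian
  in every case, and Theorem~\ref{general} applies.
\end{proof}

In particular this covers the Bryant--Shen metrics on $S^n$, for which
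$\F(0,y)=|y|\cos\alpha$ and $\P(0,y)=|y|\sin\alpha$ with
$0<|\alpha|<\frac\pi2$ (cf.~\cite[Example~8.2.9]{ChSh}).

\end{document}
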